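\documentclass[review]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{frontmatter}

\title{All Meromorphic Solutions of the Nonintegrable Modified Quintic Complex Ginzburg-Landau Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all solutions of the modified quintic complex Ginzburg-Landau equation (CGLE) whose intensity $|\psi|^2$ is meromorphic in both space and time, with arbitrary singularities allowed at finitely many times. No traveling wave form and no growth condition is assumed. The coefficients are real, the effective quintic coefficient is nonzero, and the equation fails the Painlev\'e test. We first transform the equation to a system whose Laurent series force the poles to move on straight lines. We then study the intersections of these lines and prove a growth estimate. It follows that the intensity is a traveling wave, a pseudo-conformal image of a traveling wave, or a multiple of $1/(t-t_0)$. In particular, no multisoliton, breather or rogue wave has a meromorphic intensity. The nonintegrability condition cannot be removed.
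\end{abstract}

\end{frontmatter}

\section{Introduction}

Exact solutions of a nonintegrable partial differential equation are usually obtained in two steps. A traveling wave ansatz gives an ordinary differential equation, and this equation is then solved in some class of functions. The second step can often be made exhaustive. The first step remains an assumption, and one does not know which solutions it discards.

The exhaustive methods for the second step rest on Laurent series. Eremenko \cite{Eremenko} combined the finiteness of the set of Laurent series with Nevanlinna theory to show that the meromorphic traveling waves of the Kuramoto-Sivashinsky equation are elliptic or degenerate elliptic. Demina and Kudryashov \cite{DK} gave an algorithm that constructs such solutions. Conte, Musette, Ng and Wu \cite{CN,CMNW} found all meromorphic traveling waves of the dissipative cubic and quintic Ginzburg-Landau equations; see also the review \cite{Review}. All of these results concern functions of one variable.

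Here we remove the traveling wave assumption for the equation
\begin{equation}\label{GL}
i\psi_t=P\psi_{xx}+\gamma\psi+Q_0|\psi|^2\psi+Q_1|\psi|^4\psi+iQ_2|\psi|^2\psi_x+iQ_3\psi^2\psi^*_x ,
\end{equation}
with real coefficients and $P\neq0$. For $Q_0=0$ this is the modified quintic CGLE, a derivative nonlinear Schr\"odinger equation that models nonlinear transmission lines. We keep $Q_0$ so that the cubic-quintic Schr\"odinger equation is covered as well.

Kengne and Liu \cite{KL} found particular traveling waves of (\ref{GL}), and Nickel and Sch\"urmann \cite{NS} expressed the general one through the Weierstrass function. Further explicit forms appear in \cite{RMLC}. Lalus, Hidayat, Ndii and Zen \cite{LHNZ} used the algorithm of \cite{DK} to obtain simply periodic, doubly periodic and rational solutions, under the condition $E\neq0$ on the constant $E$ defined in (\ref{const}) below. Each of these constructions starts from $|\psi|^2=W(x-vt)$, so none can decide whether (\ref{GL}) has other meromorphic solutions.

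For some coefficients it does. Clarkson and Cosgrove \cite{CC} applied the Painlev\'e test of \cite{WTC} to this family and found the integrability condition
\begin{equation}\label{CCcond}
4PQ_1=Q_3(2Q_3-Q_2).
\end{equation}
The integrable equations have multisoliton solutions with meromorphic intensity \cite{NC}. For a large class of soliton equations, every local holomorphic solution even extends meromorphically in $x$ \cite{Domrin}. When (\ref{CCcond}) fails, the test excludes poles along a general curve, but it does not determine the particular solutions that are meromorphic.

We determine them for all coefficients with $E\neq0$ that violate (\ref{CCcond}). The families in the final list are classical or elementary. The new statement is that the list is complete, and we know of no earlier result of this kind for (\ref{GL}). The method of \cite{Eremenko} does not apply, because the Laurent series contain three arbitrary functions of $t$. We keep its plan of combining Laurent series with a growth estimate, and we replace finiteness by the geometry of the pole trajectories. Following the poles in time is an old idea for integrable equations \cite{AMM}.

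Section 2 transforms (\ref{GL}) to a system for the intensity and the flux. Section 3 states and proves the classification, and ends with some special cases.

\section{Transformation of Equation (\ref{GL}) to a System for the Intensity and the Flux}

We use $-Pt$ as the time variable and denote it again by $t$. Put $q_k=Q_k/P$ and
\begin{equation}\label{const}
\beta=q_2-q_3,\qquad \delta=-2q_0,\qquad E=\frac{(5q_3-3q_2)(q_2+q_3)-16q_1}{12}.
\end{equation}
Since $4E+\beta^2=\frac43\,[q_3(2q_3-q_2)-4q_1]$, condition (\ref{CCcond}) reads $4E+\beta^2=0$.

On a rectangle where $\psi\neq0$ we make the Madelung substitution
\[
\psi=\sqrt w\,e^{i\varphi},\qquad V=2\varphi_x+\tfrac12(q_2+q_3)w,\qquad j=wV .
\]
We call $w$ the intensity and $j$ the flux. After division by $\psi$, the imaginary and real parts of (\ref{GL}) give
\begin{gather}
w_t+j_x=0,\label{S1}\\
\varphi_t=\frac{(\sqrt w)_{xx}}{\sqrt w}-\varphi_x^2-\beta w\varphi_x+\frac{\gamma}{P}+q_0w+q_1w^2.\label{phase}
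\end{gather}
Differentiating (\ref{phase}) in $x$ and using (\ref{S1}), we get
\begin{equation}\label{S2}
V_t+\Big(\frac{V^2}{2}+\beta j+\delta w+\frac{3E}{2}w^2-\frac{w_{xx}}{w}+\frac{w_x^2}{2w^2}\Big)_x=0 .
\end{equation}
Multiplication by $w$ gives the equivalent form
\begin{equation}\label{S3}
j_t+\Big(\frac{j^2+w_x^2}{w}+\frac{\delta}{2}w^2+Ew^3-w_{xx}\Big)_x=\beta ww_t .
\end{equation}
Conversely, a real solution of (\ref{S1}) and (\ref{S2}) with $w>0$ determines $\varphi$ up to a constant, and hence a solution of (\ref{GL}). Passing to a frame with velocity $v$ replaces $(x,V,j)$ by $(x-vt,V-v,j-vw)$. Its only effect on the system is to replace $\delta$ by
\[
D=\delta+\beta v .
\]
We next solve the system for three special forms of $w$.

\emph{Traveling waves.} If $w=W(z)$ with $z=x-vt$, then $j=vw+c(t)$, and (\ref{S3}) becomes
\begin{equation}\label{red}
c'(t)+\frac{\partial}{\partial z}\Big(\frac{c^2+W'^2}{W}+\frac D2W^2+EW^3-W''\Big)=0 .
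\end{equation}
Differentiation in $z$ and $t$ gives $(c^2)'(1/W)''=0$. If $(1/W)''\not\equiv0$, then $c$ is a constant $K$, and the bracket in (\ref{red}) is a constant $K_2/2$. Hence $[(W'^2+K^2)/W^2]'=(2EW+D-K_2/W^2)W'$, that is,
\begin{equation}\label{quartic}
W'^2=EW^4+DW^3+CW^2+K_2W-K^2 .
\end{equation}
This is the equation studied in \cite{KL,NS,LHNZ}. If $W=\rho/(z-z_0)$, then (\ref{red}) gives $D=0$ and $E\rho^2=1$, with $c=0$ or $c=\rho/(t-t_0)$. So (\ref{quartic}) holds with $C=K_2=K=0$. If $W$ is constant, then so is $c$, and (\ref{quartic}) holds for a suitable $K_2$.

\emph{Pseudo-conformal images.} Let $\beta=\delta=0$ and $w=W(\xi)/t$ with $\xi=x/t$. Then $j=\xi w+c(t)/t^2$, and (\ref{S3}) becomes (\ref{red}) with $D=0$ and with $t^2c'$ in place of $c'$. So $W$ again satisfies (\ref{quartic}). This is the lens, or pseudo-conformal, transformation \cite{Talanov}.

\emph{A degenerate form.} Suppose that
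\begin{equation}\label{degen}
1/w=\lambda x+\mu(t),\qquad \lambda\ \text{constant}.
\end{equation}
If $\lambda\neq0$, write $w=\rho/\chi$ with $\chi=x-f(t)$, so that $V=f'+c(t)\chi/\rho$. The term of (\ref{S2}) independent of $\chi$ is $f''$, so $w$ is a traveling wave. If $\lambda=0$, then $V_x=\mu'/\mu$, and the coefficient of $x$ in (\ref{S2}) is $\mu''/\mu$. Hence $w$ is constant, or
\begin{equation}\label{uniform}
w=\frac{\alpha}{t-t_0},\qquad V=\frac{x-x_0-\beta\alpha\log|t-t_0|}{t-t_0}.
\end{equation}

\section{Meromorphic Solutions of the Partial Differential Equation}

Let $\psi$ be a smooth solution of (\ref{GL}) without zeros on an open rectangle of $\R^2$. We call $\psi$ a \emph{meromorphic solution} if there is a finite set $F\subset\C$ such that $w=|\psi|^2$ continues to a meromorphic function of $(x,t)\in\C\times S$, where $S$ is the universal covering of $\C\setminus F$. Thus $w$ may have branch points or essential singularities at the times in $F$. The case $F=\emptyset$ means that $w$ is meromorphic on $\C^2$. Nothing is assumed about the continuation of the phase.

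\begin{theorem}
Let $E\neq0$ and $4E+\beta^2\neq0$. Then the intensity of every meromorphic solution of (\ref{GL}) has one of the following forms, in which all constants are real:
\begin{enumerate}
\item[(a)] $w=W(x-vt)$, where $W$ solves (\ref{quartic}) with $D=\delta+\beta v$;
\item[(b)] $w=\alpha/(t-t_0)$;
\item[(c)] $w=\dfrac{1}{t-t_0}\,W\Big(\dfrac{x-x_0}{t-t_0}\Big)$, where $\beta=\delta=0$ and $W$ solves (\ref{quartic}) with $D=0$.
\end{enumerate}
Conversely, each of these functions is the intensity of a meromorphic solution on any rectangle where it is analytic and positive.
\end{theorem}

The converse follows from Section 2, with $c=K$ in cases (a) and (c), because the analytic solutions of (\ref{quartic}) are meromorphic on $\C$. For the direct statement we may shrink the rectangle, and we may assume that $w$ is not of the form (\ref{degen}). We begin by continuing the flux and finding the Laurent series.

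\begin{lemma}\label{Lflux}
The flux satisfies a nontrivial equation $R_2j^2+R_1j+R_0=0$ whose coefficients are rational in $w$ and its derivatives. Moreover $j=j^0+c(t)$, where $j^0$ and $c^2$ are meromorphic on $\C\times S$, and either $c=0$ or
\begin{equation}\label{affine}
j^0=\big(A(t)x+A_0(t)\big)w,\qquad c'=-2Ac .
\end{equation}
\end{lemma}

\begin{proof}
Differentiate (\ref{S3}) in $x$ and replace $j_x$ by $-w_t$. This gives the equation, with $R_2=(1/w)_{xx}$ and $R_1=2w(1/w)_{xt}$. Both vanish identically only in case (\ref{degen}). So on a smaller rectangle $j=j^0+c$, with $j^0$ and $c^2$ meromorphic on $\C\times S$. If $c$ is itself meromorphic there, we absorb it in $j^0$. Otherwise $1$ and $c$ are linearly independent over the meromorphic functions, and the terms odd in $c$ in (\ref{S1}) and (\ref{S3}) vanish separately. This gives $c_x=0$ and $c'+2c\,(j^0/w)_x=0$, which is (\ref{affine}).
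\end{proof}

The next computation is the Painlev\'e test of \cite{CC}, written in our variables. We give it because we need its outcome when the test fails.

\begin{lemma}\label{Llaurent}
Apart from lines $t=\mathrm{const}$, the polar set of $w$ is a locally finite union of lines $L_k:\ \chi_k=x-a_k-v_kt=0$. At a generic point of $L_k$,
\begin{equation}\label{laurent}
w=\frac{\rho_k}{\chi_k}-\frac{\delta+\beta v_k}{4E}+O(\chi_k),\qquad j=\frac{\rho_kv_k}{\chi_k}+O(1),\qquad E\rho_k^2=1 .
\end{equation}
All other singularities of $j$ lie on lines $t=\mathrm{const}$. If there are at least two lines $L_k$, then $j$ is meromorphic on $\C\times S$.
\end{lemma}

\begin{proof}
Near a generic point, a polar curve other than $t=\mathrm{const}$ has the form $\chi=x-f(t)=0$, and $j$ is meromorphic there by Lemma \ref{Lflux}. Put $U=V-f'$ and $J=wU$. In the coordinates $(\chi,t)$ the system is
\begin{gather*}
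w_t+J_\chi=0,\qquad f''+U_t+B_\chi=0,\\
B=\frac{U^2}{2}+\beta J+(\delta+\beta f')w+\frac{3E}{2}w^2-\frac{w_{\chi\chi}}{w}+\frac{w_\chi^2}{2w^2}.
\end{gather*}
If $w$ has a pole of order $n$, then $J$ has a pole of order at most $n-1$. So $U=O(\chi)$, and $B$ is holomorphic. The term $\frac32Ew^2$ has order $2n$, and the others have order at most $\max(n,2)$. Hence $n=1$. Write
\[
w=\frac{\rho}{\chi}\,e^{\eta},\qquad \eta=\eta_1(t)\chi+\eta_2(t)\chi^2+\eta_3(t)\chi^3+\cdots .
\]
The coefficient of $\chi^{-2}$ in $B$ is $\frac32(E\rho^2-1)$. Thus $E\rho^2=1$, $\rho$ is constant, and $J=J_0(t)-\rho\eta_1'\chi+O(\chi^2)$. With $s=\rho(\delta+\beta f')$ we have
\[
B=\frac{U^2}{2}+\beta J+\frac{s\,e^\eta}{\chi}+\frac{3(e^{2\eta}-1)}{2\chi^2}+\frac{\eta_\chi}{\chi}-\eta_{\chi\chi}-\frac{\eta_\chi^2}{2}.
\]
The coefficient of $\chi^{-1}$ gives $s=-4\eta_1$, so $\rho\eta_1=-(\delta+\beta f')/(4E)$. The coefficient of $\chi$ is
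\[
-\beta\rho\eta_1'-(4\eta_1\eta_2+2\eta_1^3)+(3\eta_3+6\eta_1\eta_2+2\eta_1^3)-3\eta_3-2\eta_1\eta_2=-\beta\rho\eta_1' .
\]
It must equal $-f''$, and therefore
\[
\Big(1+\frac{\beta^2}{4E}\Big)f''=0 .
\]
So the curve is a line, and (\ref{laurent}) holds. By (\ref{S1}), any other singularity of $j$ lies on a line $t=\mathrm{const}$.

Finally, in case (\ref{affine}) the residues in (\ref{laurent}) give $v_k=A\,(a_k+v_kt)+A_0$. If there are two lines, then $A=d'/d$ with $d=a_1-a_2+(v_1-v_2)t$. So $c$ is a constant multiple of $d^{-2}$, which is meromorphic.
\end{proof}

From now on ``line'' means one of the $L_k$. We fix a small disc $\Delta$, centered at a generic real time of the rectangle, such that $w$ and $j$ are meromorphic on $\C\times\Delta$ with poles only on the lines. Both functions are real at real points, so the family of lines is invariant under complex conjugation.

\subsection{Intersections of the polar lines}

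\begin{lemma}\label{Lcross}
If two lines meet at a time outside $F$, then there are at most four lines. If moreover $F=\emptyset$, then there are exactly two, and their residues are opposite.
\end{lemma}

\begin{proof}
By Lemma \ref{Llaurent}, $j$ is meromorphic. A complex translation moves the intersection to the origin. Let $x=v_kt$, $1\le k\le N$, be the lines through it. Near the origin,
\begin{equation}\label{local}
w=\sum_{k=1}^N\frac{\rho_k}{x-v_kt}+\frac{H(x,t)}{t^m},\qquad j=\sum_{k=1}^N\frac{\rho_kv_k}{x-v_kt}+\frac{G(x,t)}{t^n},
\end{equation}
where $H$ and $G$ are holomorphic, and $m\ge1$ and $n\ge2$ are as small as possible. A similar formula, with the same $m$ and $n$, holds near every point $(x_1,0)$. Hence
\[
w_*(x)=\lim_{t\to0}t^mw,\qquad j_*(x)=\lim_{t\to0}t^nj
\]
extend to entire functions. We have $w_*\not\equiv0$ if $m>1$, and $j_*\not\equiv0$ if $n>2$. The constant term in (\ref{laurent}) gives
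\begin{equation}\label{online}
\frac1t\sum_{i\neq k}\frac{\rho_i}{v_k-v_i}+\frac{H(v_kt,t)}{t^m}=-\frac{\delta+\beta v_k}{4E}.
\end{equation}

\emph{Step 1: $m=1$.} Suppose $m\ge2$. By (\ref{S1}), $n\ge m+1$, and $j_*$ is constant if $n>m+1$. For fixed generic $x$ we have $V\sim t^{-\nu}j_*/w_*$, where $\nu=n-m$. Only $V^2/2$ and $3Ew^2/2$ contribute to (\ref{S2}) at order $t^{-2\max(m,\nu)}$. If $\nu<m$, it follows that $w_*^2$ is constant. If $\nu\ge m$, then $n>m+1$, so $j_*$ is a nonzero constant, and either $j_*^2/w_*^2$ or $j_*^2/w_*^2+3Ew_*^2$ is constant. In every case $w_*$ is a nonzero constant. But (\ref{online}) gives $w_*(0)=H(0,0)=0$, a contradiction.

\emph{Step 2: $n=2$.} Put $\alpha=w_*(0)$ and $K=j_*(0)$, and let $t\to0$ with $\xi=x/t$ fixed. Then
\[
w=\frac{\Omega(\xi)+O(t)}{t},\qquad j=\frac{K+O(t)}{t^n},\qquad \Omega=\alpha+\sum_{k=1}^N\frac{\rho_k}{\xi-v_k},
\]
and each derivative in $x$ or $t$ costs at most a factor $1/t$. Suppose $n\ge3$. Then $j_*$ is constant by (\ref{S1}), so $K\neq0$. In (\ref{S2}) the term $VV_x$ has exact order $t^{1-2n}$, because $\Omega$ is not constant. All other terms are $O(t^{-n})$, a contradiction.

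\emph{Step 3: the limit with $\xi$ fixed.} The terms of order $t^{-4}$ in (\ref{S3}) give (\ref{red}) for $\Omega$, with $c=K$ and $D=0$. So $\Omega$ solves (\ref{quartic}) with $D=0$ and complex constants. If $\Omega-\alpha$ vanishes to order $l$ at $\xi=\infty$, then $\alpha$ is a root of the quartic of multiplicity $2+2/l$, which must be $3$ or $4$. The roots sum to zero, so
\begin{equation}\label{sonic}
\Omega'^2=E(\Omega-\alpha)^3(\Omega+3\alpha),\qquad K^2=3E\alpha^4 .
\end{equation}
The function $y=1/(\Omega-\alpha)$ satisfies $y'^2=E(1+4\alpha y)$, so $y''=2E\alpha$. It has $N\ge2$ zeros. Hence $\alpha\neq0$, $N=2$, and $\rho_1=-\rho_2$, since $\Omega-\alpha=O(\xi^{-2})$.

\emph{Step 4: the limit with $x$ fixed.} The leading terms of (\ref{S1}) and (\ref{S3}) are
\[
j_*'=w_*,\qquad -2j_*+\Big(\frac{j_*^2}{w_*}+Ew_*^3\Big)'=-\beta w_*^2 .
\]
Together they give
\begin{equation}\label{outer}
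w_*'\,(j_*^2-3Ew_*^4)=\beta w_*^4 .
\end{equation}
At $x=0$ the left side vanishes by (\ref{sonic}), so $\beta=0$. The terms of order $t^0$ in (\ref{online}) now give $v_kH_x(0,0)+H_t(0,0)=-\delta/(4E)$ for $k=1,2$. Hence $w_*'(0)=H_x(0,0)=0$, and the derivative of $j_*^2-3Ew_*^4$ at $0$ is $2K\alpha\neq0$. So (\ref{outer}) forces
\[
w_*\equiv\alpha,\qquad j_*=\alpha x+K .
\]

\emph{Step 5: the other lines.} Any other line passes through a point $(x_1,0)$ with $x_1\neq0$. If it were the only line there, the analogue of (\ref{online}) would give $w_*(x_1)=0$, which is false. So Step 3 applies at that point. Exactly two lines meet there, and $(\alpha x_1+K)^2=3E\alpha^4=K^2$. Thus $x_1=-2K/\alpha$, and there are at most four lines.

Let $F=\emptyset$, so that these conclusions hold at every intersection. Lines with equal residues cannot meet, so they are parallel. Four lines would therefore be
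\[
x=v_1t,\quad x=v_2t,\quad x=x_1+v_1t,\quad x=x_1+v_2t .
\]
At $t=x_1/(v_1-v_2)$ the first and the last meet, while the second meets no other line. We have just shown that this is impossible.
\end{proof}

\subsection{Growth of the solution}

The next lemma plays the role of Clunie's lemma in \cite{Eremenko}. Its proof uses an area version of the lemma on the logarithmic derivative. It also uses Borel's lemma \cite[Lemma 2.4]{Hayman}: a continuous increasing function $T\ge1$ satisfies $T(r+1/T(r))<2T(r)$ outside a set of finite measure.

\begin{lemma}\label{Lgrowth}
Let $h=b_0+b_1w+b_2w_x+b_3w_t$, where the $b_i$ are polynomials in $(x,t)$. If $h$, $hw$ and $hj$ are holomorphic on $\C\times\Delta$, then they are polynomials in $x$.
\end{lemma}

\begin{proof}
We may assume $h\not\equiv0$. Implied constants may depend on the solution and on $h$, but not on the point or on the numbers $r$ and $\epsilon$ below.

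\emph{Step 1: a pointwise inequality.} Put $\ell=w_x/w$, $u_\pm=V\pm\sqrt{3E}\,w$, and
\[
M=(1+|w|^2+|V|^2)^{1/2},\qquad \Lambda=1+\sum_f\frac{|f_x|+|f_t|}{|f|},
\]
where $f$ runs over those of $w,w_x,w_{xx},V,u_+,u_-$ that are not identically zero. By (\ref{S1}),
\begin{equation}\label{ux}
V_x=-\frac{w_t}{w}-\ell V,\qquad (u_\pm)_x=-\frac{w_t}{w}-\ell u_\mp .
\end{equation}
So (\ref{S2}) can be written as
\[
\ell u_+u_-=V_t-V\frac{w_t}{w}-\beta w_t+\delta w_x-\frac{w_{xxx}}{w}+\frac{2w_xw_{xx}}{w^2}-\frac{w_x^3}{w^3}.
\]
This gives $|\ell u_+u_-|\lesssim\Lambda^3M$, while (\ref{ux}) gives $|\ell u_\pm|\le\Lambda(1+|u_\mp|)$. Therefore
\[
|\ell u_\pm|^2\le\Lambda\big(|\ell u_\pm|+|\ell u_+u_-|\big)\lesssim\Lambda^4M .
\]
Since $E\neq0$, both $w$ and $V$ are linear combinations of $u_+$ and $u_-$. It follows that $|w_x|+|V_x|\lesssim\Lambda^2M^{1/2}$. We also have the trivial bound $|w_x|+|V_x|\lesssim\Lambda M$. The geometric mean of these bounds with weights $\frac14$ and $\frac34$ is $\Lambda^{5/4}M^{7/8}$. Hence the gradient in the $x$-plane satisfies
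\begin{equation}\label{grad}
|\nabla_xM^{1/8}|\lesssim\Lambda^{5/4}.
\end{equation}

\emph{Step 2: an integral bound for $\Lambda$.} Each $f$ above is a quotient of two polynomials in $h,hw,hj$ and their derivatives. Let $\mathcal G$ be the finite set of these holomorphic numerators and denominators. Then $\Lambda\lesssim1+\sum_{g\in\mathcal G}|\nabla\log|g||$. Move the origin to a point where no $g\in\mathcal G$ vanishes. Choose $0<\sigma<1$ so that the closed polydisc $|x|\le\sigma$, $|t|\le2\sigma$ lies in $\C\times\Delta$ and contains no zero of any $g\in\mathcal G$. For $r\ge1$ put
\begin{gather*}
\Pi_r=\{|x|<r,\ |t|<\sigma(2-1/r)\},\\
T(r)=2+\log r+\log^+\sup_{\Pi_r}\,(|h|+|hw|+|hj|).
\end{gather*}
Let $0<\epsilon\le1$, $r_1=r+\epsilon/3$, $r_2=r+2\epsilon/3$ and $X=rT(r+\epsilon)/\epsilon$. The gaps between the successive polydiscs $\Pi_r,\Pi_{r_1},\Pi_{r_2},\Pi_{r+\epsilon}$ are $\gtrsim X^{-2}$.

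By Cauchy's inequalities, $\log^+|g|\lesssim X$ on $\Pi_{r_2}$ for $g\in\mathcal G$. The mean of $\log|g|$ over $\Pi_{r_2}$ is at least $\log|g(0,0)|$. Hence $\int_{\Pi_{r_2}}|\log|g||\le X^{O(1)}$.

A subharmonic function $u$ on a ball $B_{2d}\subset\R^4$ satisfies
\begin{equation}\label{riesz}
\|\nabla u\|_{L^{5/4}(B_d)}\lesssim d^{-9/5}\,\|u\|_{L^1(B_{2d})}.
\end{equation}
Indeed, by scaling we may take $d=1$. The mass of the Riesz measure on $B_{3/2}$ is then $\lesssim\|u\|_{L^1}$. On that ball, $u$ is the Newtonian potential of this measure plus a harmonic function whose $L^1$ norm is $\lesssim\|u\|_{L^1}$. The gradient of the Newtonian kernel has size $|y|^{-3}$, which is locally in $L^{5/4}(\R^4)$. This proves (\ref{riesz}).

Cover $\Pi_{r_1}$ by $X^{O(1)}$ balls of radius comparable to $X^{-2}$ whose doubles lie in $\Pi_{r_2}$. Applying (\ref{riesz}) to $\log|g|$ on each ball gives
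\begin{equation}\label{Lam}
\int_{\Pi_{r_1}}\Lambda^{5/4}\le X^{O(1)} .
\end{equation}

\emph{Step 3: the bound for $T$.} The function $M$ is bounded for $|x|\le\sigma$, $|t|\le2\sigma$. For almost every $(\theta,t)$, the ray $\arg x=\theta$ avoids the zeros of all $g\in\mathcal G$. On such a ray (\ref{grad}) gives
\[
M^{1/8}(x,t)\lesssim1+\int_\sigma^{r_1}\Lambda^{5/4}(se^{i\theta},t)\,s\,ds,\qquad |x|<r_1 .
\]
Integrating and using (\ref{Lam}), we obtain $\int_{\Pi_{r_1}}M^{1/8}\le X^{O(1)}$.

Now let $g$ be one of $h,hw,hj$. By the form of $h$, we have $|g|\le X^{O(1)}\Lambda M^3$ on $\Pi_{r_1}$. Since $(\Lambda M^3)^{1/48}\le\Lambda^{1/24}+M^{1/8}$, it follows that $\int_{\Pi_{r_1}}|g|^{1/48}\le X^{O(1)}$. The function $|g|^{1/48}$ is subharmonic, so $|g|\le X^{O(1)}$ on $\Pi_r$. We have proved that
\[
T(r)\lesssim\log\frac{r\,T(r+\epsilon)}{\epsilon}.
\]
Take $\epsilon=1/T(r)$. By Borel's lemma, $T(r)\lesssim\log(2rT(r)^2)$ for some arbitrarily large $r$, and so $T(r)\lesssim\log r$ for these $r$. Cauchy's inequalities show that $h,hw,hj$ are polynomials in $x$ of bounded degree for $|t|<\sigma$. By the identity theorem this holds for all $t\in\Delta$.
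\end{proof}

\subsection{Simply and doubly periodic solutions}

Suppose that there are infinitely many lines. By Lemma \ref{Lcross}, they meet only at times in $F$. Fix one line. Since $F$ is finite, infinitely many others are parallel to it or meet it at one and the same point. These form a pencil. A line outside the pencil would meet its members at infinitely many different times. Hence all the lines are parallel, or they all pass through one point. The common velocity or the common point is real, by invariance under conjugation.

If the lines have a common velocity $v$, put $h=w_t+vw_x$. If they have a common point, move it to the origin and put
\[
h=t\,(w+xw_x+tw_t)+\frac{\delta t+\beta x}{4E}.
\]
In both cases (\ref{laurent}) shows that $h$ is holomorphic on $\C\times\Delta$ and vanishes on every line. So $hw$ and $hj$ are holomorphic too. By Lemma \ref{Lgrowth}, $h$ is a polynomial in $x$. It has infinitely many zeros, so $h\equiv0$.

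In the first case $w$ is a traveling wave, which is case (a). In the second case integration of $h=0$ gives
\begin{equation}\label{pencil}
w=\frac{\Omega(\xi)}{t}+\Omega_0(\xi),\qquad \Omega_0=-\frac{\delta+\beta\xi}{4E},\qquad \xi=\frac xt ,
\end{equation}
where $\Omega$ is meromorphic on $\C$ with infinitely many poles. The next lemma and Section 2 show that this is case (c).

\begin{lemma}\label{Lpencil}
Let $w$ have the form (\ref{pencil}), where $\Omega$ has at least two poles and is not a rational function vanishing at infinity. Then $\beta=\delta=0$.
\end{lemma}

\begin{proof}
Suppose $\Omega_0\not\equiv0$. Equation (\ref{S1}) gives
\[
j=-\frac{\beta\xi^2}{8E}+\frac{\xi\Omega}{t}+c(t).
\]
For fixed generic $\xi$, the coefficients $R_i$ of Lemma \ref{Lflux} are rational in $t$. So $c$ is algebraic, and we may continue it to a Puiseux series at $t=\infty$. Either $c\to\infty$ and $tc'=O(c)$, or $c\to c_\infty$ and $tc'\to0$. Equation (\ref{S3}) reads
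\begin{multline}\label{large}
tc'-\xi^2\Omega_0'-\frac{(\xi^2\Omega)'}{t}+\Big(\frac{j^2}{w}+\frac\delta2w^2+Ew^3\Big)_\xi\\
+\beta w\Big(\xi\Omega_0'+\frac{(\xi\Omega)'}{t}\Big)=O(t^{-2}),
\end{multline}
uniformly for $\xi$ in a small disc that avoids the poles of $\Omega$ and any zero of $\Omega_0$.

Let $\beta\neq0$. After a change of frame, $\delta=0$ and $\Omega_0=\lambda\xi$ with $\lambda=-\beta/(4E)$. If $c\to\infty$, nothing in (\ref{large}) balances the term $c^2(1/\Omega_0)'$. So $c\to c_\infty$, and in the limit
\[
-\lambda\xi^2+\Big(\frac{(\lambda\xi^2/2+c_\infty)^2}{\lambda\xi}+E\lambda^3\xi^3\Big)'+\beta\lambda^2\xi^2=0 .
\]
The coefficient of $\xi^2$ is $-\frac\lambda4\big(1+\frac{\beta^2}{4E}\big)\neq0$, a contradiction.

Let $\beta=0$, so that $\Omega_0$ is a nonzero constant and $\delta=-4E\Omega_0$. Expanding (\ref{large}) in $1/t$ gives
\[
t^2c'=\Big[\Big((\xi-c/\Omega_0)^2+E\Omega_0^2\Big)\Omega\Big]_\xi+O\Big(\frac{1+|c|^2}{|t|}\Big).
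\]
Differentiation in $\xi$ removes the left side. If $c\to\infty$, we get $\Omega''=0$. If $c\to c_\infty$, then $((\xi-c_\infty/\Omega_0)^2+E\Omega_0^2)\,\Omega$ is a polynomial of degree at most one. Both conclusions contradict the assumption on $\Omega$.
\end{proof}

The profiles $W$ in (a) and (c) are classical \cite{WW,NS}. The substitution $y=\sqrt E\,(W+\frac{D}{4E})$ brings (\ref{quartic}) to the form $y'^2=y^4-6c_2y^2+4c_1y+c_0$. Its nonconstant solutions are
\[
y=\frac12\,\frac{\pm\wp'(z-z_0)-c_1}{\wp(z-z_0)-c_2},\qquad g_2=c_0+3c_2^2,\quad g_3=4c_2^3-g_2c_2-c_1^2 .
\]
They are doubly periodic if $g_2^3\neq27g_3^2$, rational if $g_2=g_3=0$, and simply periodic otherwise.

\subsection{Rational solutions}

Suppose now that there are $N<\infty$ lines. Lemma \ref{Lgrowth} with $h=\chi_1\cdots\chi_N$ (and $h=1$ if $N=0$) shows that $w$ and $j$ are rational in $x$. Thus
\[
w=\sum_{k=1}^N\frac{\rho_k}{\chi_k}+p(x,t),
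\]
where $p$ is a polynomial in $x$. Suppose that its degree is $n\ge2$. Then $V=O(x)$ as $x\to\infty$, by (\ref{S1}). In (\ref{S2}) the term $3Eww_x$ has degree $2n-1$, while all other terms are $O(x^n)$. This is impossible, so $p$ has degree at most one. By (\ref{laurent}),
\begin{equation}\label{pcond}
p(a_k+v_kt,t)+\sum_{i\neq k}\frac{\rho_i}{a_k-a_i+(v_k-v_i)t}=-\frac{\delta+\beta v_k}{4E}.
\end{equation}
We also need a condition at the zeros. At a simple zero of $w(\cdot,t)$, the quotient $(j^2+w_x^2)/w$ in (\ref{S3}) must be regular, so
\begin{equation}\label{zero}
j=\pm i\,w_x\neq0 .
\end{equation}
For real $t\in\Delta$, therefore, $w(\cdot,t)$ has no real simple zero.

\emph{Case $N\ge2$.} Conditions (\ref{pcond}) determine $p$. If the lines are parallel, then $p$ is independent of $t$ in their rest frame, and we have case (a). Otherwise (\ref{pcond}) shows that $w$ is rational in $(x,t)$, so we may take $F=\emptyset$. By Lemma \ref{Lcross}, $N=2$ and $\rho_2=-\rho_1$. The intersection point is real, and we move it to the origin. Then (\ref{pcond}) gives (\ref{pencil}) with
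\[
\Omega=\rho_1\Big(\frac1{v_1-v_2}+\frac1{\xi-v_1}-\frac1{\xi-v_2}\Big).
\]
Lemma \ref{Lpencil} applies, and we have case (c).

\emph{Case $N=0$.} Here $w=p$ has degree at most one and no real simple zero. So $w$ depends only on $t$. This is the form (\ref{degen}), which gives (a) or (b).

\emph{Case $N=1$.} The line is real. In its rest frame
\[
w=\frac\rho x+w_0+b(t)x ,
\]
with real constants $\rho$ and $w_0$. If $b$ is constant we have case (a). Suppose that it is not, and put $A=-b'/(2b)\not\equiv0$. Then $j=c(t)+Abx^2$, and the terms of order $x$ in (\ref{S2}) at infinity give
\begin{equation}\label{infty}
A'+A^2+2\beta Ab+3Eb^2=0 .
\end{equation}
For generic real $t$, the function $w$ has two simple zeros $x_\pm$, with $x_++x_-=-w_0/b$ and $x_+x_-=\rho/b$. They are not real, so they are conjugate, and the signs in (\ref{zero}) at $x_+$ and $x_-$ are opposite. Hence $j(x_+)-j(x_-)=\pm i\,[w_x(x_+)+w_x(x_-)]$, that is,
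\[
Aw_0\,(x_+-x_-)=\pm i\,\frac{b^2}{\rho}\,(x_+-x_-)^2 .
\]
So $w_0\neq0$. Squaring and using $E\rho^2=1$, we find
\[
A^2=b^2(\kappa b-E),\qquad \kappa=\frac{4}{\rho w_0^2}\neq0 .
\]
Since $b'=-2Ab$, differentiation gives $A'=2Eb^2-3\kappa b^3$. Now (\ref{infty}) becomes $\beta A=b(\kappa b-2E)$, and so
\[
\beta^2(\kappa b-E)=(\kappa b-2E)^2 .
\]
This forces $b$ to be constant, a contradiction. The proof of the Theorem is complete. \qed

\subsection{Special cases}

The functions in (b) and (c) are unbounded near a real point $(x_0,t_0)$. This gives the following consequence.

\begin{corollary}
Let $E\neq0$ and $4PQ_1\neq Q_3(2Q_3-Q_2)$. If $\psi$ is a smooth solution of (\ref{GL}) on $\R^2$ and $|\psi|^2$ is a quotient of two entire functions of $(x,t)$, then $|\psi|^2=W(x-vt)$, where $W$ solves (\ref{quartic}).
\end{corollary}

The hypothesis covers every intensity that is rational in $x$, $t$, and finitely many exponentials and theta functions of linear arguments. These are the forms in which multisolitons, breathers, rogue waves and multiphase waves occur for integrable equations. The Corollary applies, for example, to the cubic-quintic Schr\"odinger equation, $Q_2=Q_3=0$, for every $Q_1\neq0$. Pulsating states of (\ref{GL}) were observed numerically in \cite{RMLC}, for coefficients that satisfy our conditions. They cannot be exact solutions of any of these forms.

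Allowing $F\neq\emptyset$ does enlarge the class. For $\beta=\delta=0$, $E<0$, $C>0$ and $K=K_2=0$, case (c) contains
\[
w=\frac{\sqrt{-C/E}}{t_0-t}\,\operatorname{sech}\frac{\sqrt C\,x}{t_0-t}.
\]
This is the intensity of the minimal mass blow-up solution of the quintic Schr\"odinger equation \cite{Merle}. It has an essential singularity at $t=t_0$.

Finally, the condition $4E+\beta^2\neq0$ is necessary. Suppose $E=-\beta^2/4\neq0$. A change of frame makes $\delta=0$. The system (\ref{S1}), (\ref{S2}) is then that of the Chen-Lee-Liu equation, for which $q_0=q_1=q_3=0$ and $q_2=\beta$. Its two-soliton solutions \cite{NC} have an intensity that is smooth on $\R^2$ and rational in exponentials, but is not a traveling wave. So the Theorem and the Corollary fail for every such choice of coefficients.

\section{Conclusion}

We have classified the meromorphic solutions of the nonintegrable modified quintic CGLE with $E\neq0$ as functions of both $x$ and $t$. The Laurent series force the poles to move on straight lines. These lines are all parallel or all pass through one point, and a growth estimate then reduces the problem to an ordinary differential equation.

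The traveling wave form assumed in \cite{KL,NS,LHNZ} is therefore a consequence of meromorphy, apart from the two singular families (b) and (c). When $E\neq0$, a smooth solution on $\R^2$ with a meromorphic intensity that is not a traveling wave can exist only under the Clarkson-Cosgrove condition (\ref{CCcond}).

Our proof does not cover the case $E=0$, where the poles are not simple and which is also excluded in \cite{LHNZ}. Nor does it cover complex coefficients, or intensities that are meromorphic in $x$ only for $t$ in a small disc.

\begin{thebibliography}{99}

\bibitem{Eremenko}
A.~Eremenko.
\newblock Meromorphic traveling wave solutions of the Kuramoto-Sivashinsky equation.
\newblock {\em J. Math. Phys. Anal. Geom.}, 2:278--286, 2006.

\bibitem{DK}
M.~V. Demina and N.~A. Kudryashov.
\newblock Explicit expressions for meromorphic solutions of autonomous nonlinear ordinary differential equations.
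\newblock {\em Commun. Nonlinear Sci. Numer. Simul.}, 16:1127--1134, 2011.

\bibitem{CN}
R.~Conte and T.~W. Ng.
\newblock Meromorphic traveling wave solutions of the complex cubic-quintic Ginzburg-Landau equation.
\newblock {\em Acta Appl. Math.}, 122:153--166, 2012.

\bibitem{CMNW}
R.~Conte, M.~Musette, T.~W. Ng and C.~Wu.
\newblock All meromorphic traveling waves of cubic and quintic complex Ginzburg-Landau equations.
\newblock {\em Phys. Lett. A}, 481:129024, 2023.

\bibitem{Review}
R.~Conte, M.~Musette, T.~W. Ng and C.~Wu.
\newblock Methods for exact solutions of nonlinear ordinary differential equations.
\newblock arXiv:2503.00834, 2025.

\bibitem{KL}
E.~Kengne and W.~M. Liu.
\newblock Exact solutions of the derivative nonlinear Schr\"odinger equation for a nonlinear transmission line.
\newblock {\em Phys. Rev. E}, 73:026603, 2006.

\bibitem{NS}
J.~Nickel and H.~W. Sch\"urmann.
\newblock Comment on ``Exact solutions of the derivative nonlinear Schr\"odinger equation for a nonlinear transmission line''.
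\newblock {\em Phys. Rev. E}, 75, 2007.

\bibitem{RMLC}
C.~Rogers, B.~Malomed, J.~H. Li and K.~W. Chow.
\newblock Propagating wave patterns in a derivative nonlinear Schr\"odinger system with quintic nonlinearity.
\newblock arXiv:1207.2561, 2012.

\bibitem{LHNZ}
H.~F. Lalus, W.~Hidayat, M.~Z. Ndii and F.~P. Zen.
\newblock Meromorphic solutions of modified quintic complex Ginzburg-Landau equation.
\newblock arXiv:1708.01309, 2017.

\bibitem{CC}
P.~A. Clarkson and C.~M. Cosgrove.
\newblock Painlev\'e analysis of the non-linear Schr\"odinger family of equations.
\newblock {\em J. Phys. A}, 20:2003--2024, 1987.

\bibitem{WTC}
J.~Weiss, M.~Tabor and G.~Carnevale.
\newblock The Painlev\'e property for partial differential equations.
\newblock {\em J. Math. Phys.}, 24:522--526, 1983.

\bibitem{NC}
A.~Nakamura and H.-H. Chen.
\newblock Multi-soliton solutions of a derivative nonlinear Schr\"odinger equation.
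\newblock {\em J. Phys. Soc. Japan}, 49:813--816, 1980.

\bibitem{Domrin}
A.~V. Domrin.
\newblock Meromorphic extension of solutions of soliton equations.
\newblock {\em Izv. Math.}, 74:461--480, 2010.

\bibitem{AMM}
H.~Airault, H.~P. McKean and J.~Moser.
\newblock Rational and elliptic solutions of the Korteweg-de Vries equation and a related many-body problem.
\newblock {\em Comm. Pure Appl. Math.}, 30:95--148, 1977.

\bibitem{Talanov}
V.~I. Talanov.
\newblock Focusing of light in cubic media.
\newblock {\em JETP Lett.}, 11:199--201, 1970.

\bibitem{Hayman}
W.~K. Hayman.
\newblock {\em Meromorphic Functions}.
\newblock Clarendon Press, Oxford, 1964.

\bibitem{WW}
E.~T. Whittaker and G.~N. Watson.
\newblock {\em A Course of Modern Analysis}.
\newblock Cambridge University Press, fourth edition, 1927.

\bibitem{Merle}
F.~Merle.
\newblock Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power.
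\newblock {\em Duke Math. J.}, 69:427--454, 1993.

\end{thebibliography}

\end{document}
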